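# A short proof that covariant and dynamic reduction agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gay-Balmaz and Ratiu proved that eight formulations of an invariant field theory on a principal bundle are equivalent: four on spacetime and four on the gauge group of a spatial slice. Their proof invokes two reduction theorems and then transforms one reduced equation into the other. We give a direct proof that uses neither theorem. When the bundle is trivialized by the field itself, each of the eight statements becomes $\operatorname{div}J=0$ for the same current $J$.

## 1. Introduction

**Previous work.** An invariant Lagrangian density on a principal $G$-bundle can be reduced covariantly, by $G$. After spacetime is sliced, it can also be reduced dynamically, by the gauge group of a slice. The main theorem of Gay-Balmaz and Ratiu [1, Theorem 6.6] says that the two procedures are equivalent. Its proof has three parts.

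1. The covariant Euler–Poincaré theorem, due to Castrillón López, Ratiu and Shkoller [2] for matrix groups and to Castrillón López, García Pérez and Ratiu [3] in general.
2. The affine Euler–Poincaré theorem of [4], in a version for gauge groups [1, Theorem 5.1].
3. A comparison of the two reduced equations. This uses a space-time splitting of the covariant equation (§6.1 of [1]), two lemmas relating the functional derivatives and the reduced variables (Lemmas 6.4 and 6.5), and a change of connection in the covariant divergence.

A fixed trivialization shortens part 3, as in [1, Theorem 4.3], but still requires parts 1 and 2. I know of no simpler proof in the literature; the later paper [5] refers to [1] for this equivalence. Castrillón López and Marsden [6] proved a related equivalence for a different dynamic Lagrangian.

**What is new.** The theorem is that of [1], and the contribution is a proof that replaces all three parts. It rests on two observations about the trivialization defined by the field $s$:

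- The Lagrangian has zero derivative with respect to the fibre coordinates along $s$.
- Both kinds of constrained variation, covariant and dynamic, are ordinary differentials $df$.

We therefore never compute the variation of a logarithmic derivative $dg\,g^{-1}$, which is the main calculation behind parts 1 and 2. Nor do we transform one reduced equation into the other. The argument uses only the chain rule and the elementary calculus of variations, and it applies to every Lie group.

**Credit for the ingredients.** The current $J$ is the Noether current. That its conservation is equivalent to the Euler–Lagrange equations when the symmetry is transitive on fibres is known [7, §4D]. So is its relation to the covariant Euler–Poincaré equations [3, 8]. Trivializing by a section is a standard device; it is used in [8, §4], for example, to prove flatness of the reduced field. None of these results is assumed below.

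## 2. The theorem

This section recalls the definitions of [1]. Our $A,\nu,\Lambda,\ell$ are denoted there by $\Gamma_0,\mathcal U,\bar{\mathcal L},\bar\ell$. Everything is smooth.

### Bundles and jets

Let $P_M\to M$ be a right principal $G$-bundle over a manifold with volume form $\mu_M$. Let $I\subset\mathbb R$ and $V\subset M$ be open, and let $\pi:Q\to V$ be the restriction of $P_M$. Put
$$U=I\times V,\qquad P=I\times Q\to U,\qquad \mu=dt\wedge\mu_M .$$
For $\xi\in\mathfrak g$ write $p\cdot\xi=\frac{d}{d\varepsilon}\big|_0\,p\exp(\varepsilon\xi)$.

A jet at a point $p\in P$ over $x$ is a linear right inverse $\gamma:T_xU\to T_pP$ of the projection. If $\alpha\in T_x^*U\otimes\mathfrak g$, then $\gamma+p\cdot\alpha$ is another jet at $p$. We write a jet of $P$ as a triple consisting of a time, a vertical vector of $Q$ and a jet of $Q$. Thus a section $s(t,m)=(t,s_t(m))$ has $j^1s=(t,\dot s_t,Ts_t)$.

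Forms with values in the adjoint bundle are identified with *tensorial* forms, that is, $\operatorname{Ad}$-equivariant $\mathfrak g$-valued forms on the total space that vanish on vertical vectors. Pullback by a section is a bijection from tensorial forms to $\mathfrak g$-valued forms on the base. Supports are always taken in the base. A tensorial function satisfies $\eta(pg)=\operatorname{Ad}_{g^{-1}}\eta(p)$, and hence
$$d\eta(p\cdot\xi)=-[\xi,\eta(p)]. \tag{1}$$
The Lie algebra of the gauge group $\operatorname{Gau}(Q)$ consists of the tensorial functions $\nu$ on $Q$, identified with the vector fields $p\mapsto p\cdot\nu(p)$.

For a connection form $B$, let $\operatorname{Hor}^B_p$ be the horizontal lift, let $d^B\eta=d\eta+[B,\eta]$, and let $\operatorname{div}^B$ be minus the formal adjoint of $d^B$. We set $\langle\operatorname{ad}^*_\xi\lambda,\eta\rangle=\langle\lambda,[\xi,\eta]\rangle$. The symbol $\operatorname{Tr}$ contracts a one-form with a vector field.

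### The Lagrangians

Let $\Lambda\mu$ be a $G$-invariant Lagrangian density, so that $\Lambda:J^1P\to\mathbb R$ satisfies $\Lambda(\gamma g)=\Lambda(\gamma)$. It descends to $\ell:J^1P/G\to\mathbb R$. For $\varphi\in\operatorname{Gau}(Q)$ and a connection $\Gamma$ on $Q$, define
$$
\begin{aligned}
L_\Gamma(t,\varphi,\dot\varphi)&=\int_V\Lambda\big(t,\dot\varphi(p),\operatorname{Hor}^{\varphi_*\Gamma}_{\varphi(p)}\big)\,\mu_M,\\
l(t,\nu,\Gamma)&=\int_V\Lambda\big(t,p\cdot\nu(p),\operatorname{Hor}^{\Gamma}_{p}\big)\,\mu_M .
\end{aligned}
$$
By invariance of $\Lambda$, the integrands depend on $p$ only through $\pi(p)$. Replacing $p$ by $\varphi(p)$ in the second integrand gives
$$L_\Gamma(t,\varphi,\dot\varphi)=l(t,\dot\varphi\circ\varphi^{-1},\varphi_*\Gamma). \tag{2}$$
So $L$ is invariant under the gauge action $(\varphi,\dot\varphi,\Gamma)\mapsto(\varphi\circ\psi,\dot\varphi\circ\psi,\psi^*\Gamma)$, and $l$ is its reduction.

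### The fields

Fix a section $s$ of $P$ and a map $\xi_0:Q\to G$ with $\xi_0(pg)=\xi_0(p)g$. Let $A=\xi_0^{-1}d\xi_0$. This is a connection on $Q$, which we also regard as a connection on $P$. The dynamic variables are
$$\varphi_t(p)=s_t(\pi(p))\,\xi_0(p),\qquad \nu_t=\dot\varphi_t\circ\varphi_t^{-1},\qquad \Gamma_t=(\varphi_t)_*A .$$
The covariant variable is the section $\sigma=[j^1s]$ of $J^1P/G$. Its expression relative to $A$ is the tensorial one-form $\sigma^A$ defined by $s^*\sigma^A=s^*A$. For a tensorial one-form $\omega$, the affine structure of $J^1P/G$ is given by
$$\sigma+\omega=[\,j^1s+s\cdot(s^*\omega)\,]. \tag{3}$$
We write $\delta\ell/\delta\sigma$ for the fibre derivative of $\ell$. The functional derivatives $\delta l/\delta\nu$ and $\delta l/\delta\Gamma$ refer to the $L^2$ pairing on $V$.

### Variations and Euler–Lagrange equations

As in [1], there are no spatial boundary terms: all variations have compact support in $V$ (see Remark 1). Derivatives of integrals in these directions are taken under the integral sign, so they make sense even if the integrals diverge.

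In a bundle chart where $\Lambda=F(x,y,dy)$, the covariant Euler–Lagrange equations are $F_y-\operatorname{div}F_{dy}=0$. As usual, they do not depend on the chart.

On the gauge group we use the standard chart-free form of the Euler–Lagrange equations. For a vector field $Y$ with flow $\Phi_\varepsilon$, it reads
$$
\frac{d}{dt}\Big\langle\frac{\partial L_A}{\partial\dot\varphi},Y(\varphi_t)\Big\rangle-\frac{d}{d\varepsilon}\Big|_0L_A\big(t,\Phi_\varepsilon(\varphi_t),\partial_t\Phi_\varepsilon(\varphi_t)\big)=0. \tag{4}
$$
In any chart the two terms containing the derivative of $Y$ cancel, leaving $\langle\frac{d}{dt}\frac{\partial L_A}{\partial\dot\varphi}-\frac{\partial L_A}{\partial\varphi},Y\rangle$. It therefore suffices to impose (4) for the left-invariant fields, with flows $\Phi_\varepsilon(\varphi)=\varphi\circ\exp(\varepsilon\zeta)$ and $\zeta$ compactly supported. Their values give all admissible directions.

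**Theorem** ([1, Theorem 6.6]). *The following are equivalent. In (i) and (iii), $[t_1,t_2]$ ranges over the compact intervals in $I$.*

**(i)** $\delta\int_{t_1}^{t_2}L_A(t,\varphi_t,\dot\varphi_t)\,dt=0$ *for all variations of $\varphi_t$ vanishing at $t_1,t_2$.*

**(ii)** *The curve $\varphi_t$ satisfies the Euler–Lagrange equations of $L_A$ on $\operatorname{Gau}(Q)$.*

**(iii)** $\delta\int_{t_1}^{t_2}l(t,\nu_t,\Gamma_t)\,dt=0$ *for all variations*
$$\delta\nu=\dot\zeta-[\nu,\zeta],\qquad\delta\Gamma=-d^\Gamma\zeta,$$
*where $\zeta_t$ is a curve of tensorial functions on $Q$ vanishing at $t_1,t_2$.*

**(iv)** *The affine Euler–Poincaré equations hold:*
$$\frac{\partial}{\partial t}\frac{\delta l}{\delta\nu}=-\operatorname{ad}^*_\nu\frac{\delta l}{\delta\nu}+\operatorname{div}^\Gamma\frac{\delta l}{\delta\Gamma}.$$

**(v)** $\delta\int_U\Lambda(j^1s)\,\mu=0$ *for all compactly supported variations of the section $s$.*

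**(vi)** *The section $s$ satisfies the covariant Euler–Lagrange equations of $\Lambda\mu$.*

**(vii)** $\delta\int_U\ell(\sigma)\,\mu=0$ *for all variations $\delta\sigma=d^A\eta-[\sigma^A,\eta]$, where $\eta$ is a compactly supported tensorial function on $P$.*

**(viii)** *The covariant Euler–Poincaré equations hold:*
$$\operatorname{div}^A\frac{\delta\ell}{\delta\sigma}=-\operatorname{Tr}\Big(\operatorname{ad}^*_{\sigma^A}\frac{\delta\ell}{\delta\sigma}\Big).$$

## 3. Proof

Define a $\mathfrak g^*$-valued vector field $J$ on $U$ by
$$\langle J,\alpha\rangle=\frac{d}{d\varepsilon}\Big|_0\Lambda(j^1s+\varepsilon\,s\cdot\alpha),\qquad\alpha\in\Omega^1(U,\mathfrak g).$$
Write $J=J^0\partial_t+J'$, with $J'$ tangent to $V$. We show that each of the eight statements is equivalent to
$$\operatorname{div}J=0. \tag{C}$$

A *test function* is a compactly supported $\mathfrak g$-valued function $f$, defined either on $U$, or on some $[t_1,t_2]\times V$ and vanishing at $t_1,t_2$. For both kinds, the divergence theorem gives
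$$\int\langle J,df\rangle\,\mu=-\int\langle\operatorname{div}J,f\rangle\,\mu. \tag{5}$$
Hence a variational principle is equivalent to (C) as soon as its first variation is $\int\langle J,df\rangle\mu$, with $f$ ranging over all test functions of either kind.

### Statements (v) and (vi)

Near the image of $s$, use the bundle chart $(x,y)\mapsto s(x)\exp y$, with $y\in\mathfrak g$ small. Write $\Lambda=F(x,y,dy)$. The section $s$ is $y=0$.

A constant $y$ describes a translate of $s$ by an element of $G$, so invariance gives $F(x,y,0)=F(x,0,0)$. Since $T_0\exp$ is the identity, we also have $F(x,0,\alpha)=\Lambda(j^1s+s\cdot\alpha)$. Therefore, along $s$,
$$F_y=0,\qquad F_{dy}=J .$$
Thus (vi) is exactly (C). Moreover, any variation with $\delta s=s\cdot f$ has $\delta y=f$, so
$$\delta\Lambda(j^1s)=\langle J,df\rangle. \tag{6}$$
Every test function $f$ occurs, through the variation $s\exp(\varepsilon f)$. Hence (v) is equivalent to (C).

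### Statements (i) and (ii)

Let $r$ be the section of $Q$ determined by $\xi_0\circ r=e$, so that $r^*A=0$. The map $\varphi\mapsto\varphi\circ r$ is a bijection from $\operatorname{Gau}(Q)$ to the sections of $Q$, and $\varphi_t\circ r=s_t$. Consequently
$$\dot s_t=s_t\cdot(\nu_t\circ s_t),\qquad s_t^*\Gamma_t=r^*\varphi_t^*\Gamma_t=r^*A=0. \tag{7}$$
The second identity says that $Ts_t$ is the horizontal lift of $\Gamma_t$. So at $p=s_t(m)$, the jet appearing in $l(t,\nu_t,\Gamma_t)$ is $j^1s$. By (2),
$$L_A(t,\varphi_t,\dot\varphi_t)=l(t,\nu_t,\Gamma_t)=\int_V\Lambda(j^1s)\,\mu_M. \tag{8}$$

This holds for every curve of gauge transformations and its corresponding section, so it also holds along variations. By (6), the first variation in (i) is $\int\langle J,df\rangle\mu$, where $f$ is an arbitrary test function on $[t_1,t_2]\times V$. Hence (i) is equivalent to (C).

For (ii), the flow $\varphi\mapsto\varphi\circ\exp(\varepsilon\zeta)$ sends $s$ to $s\exp(\varepsilon f)$. Here $f=\zeta\circ r$ is an arbitrary compactly supported function on $V$. Adding $\varepsilon Y(\varphi_t)$ to the velocity $\dot\varphi_t$ adds $\varepsilon\,s\cdot(f\,dt)$ to $j^1s$. By (8) and (6), the left side of (4) is
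$$\frac{d}{dt}\int_V\langle J^0,f\rangle\,\mu_M-\int_V\langle J',df\rangle\,\mu_M=\int_V\langle\operatorname{div}J,f\rangle\,\mu_M .$$
Hence (ii) is equivalent to (C).

### Statements (vii) and (iii)

In (vii), put $f=\eta\circ s$, which is an arbitrary test function on $U$. Since $s^*\sigma^A=s^*A$, the brackets cancel:
$$s^*\delta\sigma=df+[s^*A,f]-[s^*A,f]=df .$$
By (3), the first variation is $\int\langle J,df\rangle\mu$. Hence (vii) is equivalent to (C).

For (iii), first let $\delta\nu$ and $\delta\Gamma$ be arbitrary tensorial variations. We have
$$\operatorname{Hor}_p^{\Gamma+\varepsilon\delta\Gamma}=\operatorname{Hor}^\Gamma_p-\varepsilon\,p\cdot(\delta\Gamma\circ\operatorname{Hor}^\Gamma_p),$$
because the right side is a jet annihilated by $\Gamma+\varepsilon\delta\Gamma$. Evaluating the integrand of $l$ at $p=s_t(m)$ therefore gives
$$\delta l=\int_V\big\langle J,\ (s_t^*\delta\nu)\,dt-s_t^*\delta\Gamma\big\rangle\,\mu_M. \tag{9}$$
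In particular, the functional derivatives of $l$ exist and are smooth.

Now take the variations in (iii), and put $f_t=\zeta_t\circ s_t$. This is an arbitrary test function on $[t_1,t_2]\times V$. The chain rule, together with (1) and (7), gives
$$
\begin{aligned}
\partial_tf_t&=s_t^*(\dot\zeta-[\nu,\zeta])=s_t^*\delta\nu,\\
d_Vf_t&=s_t^*(d\zeta+[\Gamma,\zeta])=-s_t^*\delta\Gamma ,
\end{aligned}
$$
where $d_V$ is the spatial differential. So the one-form in (9) is $df$. Hence (iii) is equivalent to (C).

### Statements (viii) and (iv)

By the definitions of the covariant divergence and of $\operatorname{ad}^*$, the first variation in (vii) equals
$$-\int_U\Big\langle\operatorname{div}^A\frac{\delta\ell}{\delta\sigma}+\operatorname{Tr}\Big(\operatorname{ad}^*_{\sigma^A}\frac{\delta\ell}{\delta\sigma}\Big),\ \eta\Big\rangle\,\mu .$$
By the same definitions and an integration by parts in $t$, the first variation in (iii) equals
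$$-\int_{[t_1,t_2]\times V}\Big\langle\frac{\partial}{\partial t}\frac{\delta l}{\delta\nu}+\operatorname{ad}^*_\nu\frac{\delta l}{\delta\nu}-\operatorname{div}^\Gamma\frac{\delta l}{\delta\Gamma},\ \zeta\Big\rangle\,\mu .$$
Since $\eta$ and $\zeta$ are arbitrary, (viii) is equivalent to (vii), and (iv) is equivalent to (iii). All eight statements are therefore equivalent to (C). $\blacksquare$

## 4. Remarks on scope

**Remark 1 (spatial boundary terms).** The absence of spatial boundary terms is implicit in [1], where $\operatorname{div}^\Gamma$ is defined as minus an $L^2$ adjoint. It is automatic when $V$ is a closed manifold. In general some such convention is necessary.

For example, take $G=M=\mathbb R$, $V=(0,1)$ and $\Lambda=\frac12(u_t^2-u_x^2)$. The field $u=x$ satisfies (vi). Let $b\ge0$ be a nonzero bump function supported in $(t_1,t_2)$. The variation $\delta u=b(t)x$ vanishes at $t_1$ and $t_2$, but the first variation of the action is $-\int b\,dt\ne0$. So without a spatial condition on the variations, (vi) would not imply (i).

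**Remark 2 (generality).** As in [1], the bundle $P_M$ may be nontrivial, $V$ is any open set over which the section exists, and $\Lambda$ may be degenerate and may depend on time. The group $G$ need not be compact, connected or a matrix group. The trivial-bundle result [1, Theorem 4.3] is the case $Q=V\times G$, $\xi_0(m,g)=g$.
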